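\documentclass{amsart}
\usepackage{amssymb,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Cash flows under history-dependent censoring]{Cash flows and reserves under unmodeled history-dependent censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-parametric theory for non-Markov multi-state models rests on right-censoring being either entirely random or consistently modeled. We show that a model for the prospective reserve suffices instead, and we determine the cost. If every path is fully observed with conditional probability at least $g$, the minimax rate for the expected cash flow is $n^{-1/2}$ for $g>1/2$, $(\log n/n)^{1/2}$ for $g=1/2$, and $n^{-g}$ for $g<1/2$. The upper bound holds for every class of reserves with finite entropy integral, and the lower bound holds already for affine reserves. A known bound on the censoring intensity restores the rate $n^{-1/2}$ for any amount of censoring. For the reserve process itself, we prove an oracle inequality that is uniform in time and identify exactly when it holds.
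\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Markov chains have long been the standard description of an insured life~\cite{Hoem1969}. One of their statistical virtues is that censoring can be ignored: the Aalen--Johansen estimator~\cite{AalenJohansen1978} remains valid when the risk of leaving the sample depends on the observed past in an unknown way.

Much of the theory has been freed from the Markov assumption. This includes occupation probabilities~\cite{DattaSatten2001,Mao2026}, state-wise reserves~\cite{Christiansen2021}, and, in the work of Bathke and Furrer~\cite{BathkeFurrer2024}, the scaled cash flows created by policyholder options. The price is that censoring must be independent of the whole life history, a condition that Bathke and Furrer regard as essentially indispensable outside the Markov case. It fails as soon as, say, transfers to another insurer depend on past disability spells.

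Some assumption has to take its place, since otherwise not even a mean can be estimated uniformly consistently~\cite{RobinsRitov1997}. The literature contains two routes. The first is to estimate the censoring mechanism and reweight~\cite{RobinsRotnitzky1992,DattaSatten2002,Rytgaard2022,Maltzahn2026}. In non-parametric models, the rate $n^{-1/2}$ then depends on the accuracy of that estimate. The recent paper~\cite{Maltzahn2026} assumes the required remainder bound, its condition~(28), and describes its verification as an open problem. The second route is to model conditional means of the outcome and to use balancing weights. It has been developed for one period~\cite{HirshbergWager2021} and for finitely many~\cite{KallusSantacatterina2018,VivianoBradic2021}. There is reason to doubt that it survives in continuous time. In the related problem of off-policy evaluation, the required sample size can grow exponentially in the number of periods, even when the conditional mean is one of two known functions~\cite{Jia2024}.

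This paper determines what the second route achieves in continuous time. The relevant conditional mean is the prospective reserve. We assume that it lies in, or near, a given class, and that censoring does not anticipate the future. The law of the jump process is otherwise unrestricted, and censoring may depend on the past in a merely measurable way. Suppose that each path is fully observed with conditional probability at least $g$, and put
\begin{align}\label{eq:psi}
\psi_g(x)=
\begin{cases}
x^{1/2}, & g>1/2,\\
\big(x\log(e/x)\big)^{1/2}, & g=1/2,\\
x^{g}, & g<1/2.
\end{cases}
\end{align}
We prove three results.
\begin{itemize}
\item[--] For every class with finite entropy integral, and for the unit ball of every bounded kernel on histories, a weighted average of the observed cash flows has error of order $\psi_g(1/n)$ (Theorem~\ref{thm:cash}).
\item[--] For $p\geq2$ with $pg>1$, one can select among $N$ candidates for the reserve process with a remainder of order $(\log N)/n$. The loss is the $p$'th moment of the largest error over the contract period (Theorem~\ref{thm:reserve}).
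\item[--] Neither the rate $\psi_g(1/n)$ nor the condition $pg>1$ can be improved by any estimator (Theorem~\ref{thm:lower}).
\end{itemize}
Unmodeled censoring thus leaves the rates intact up to a threshold of fifty percent. Beyond it, the probability of complete observation enters the exponent. If the censoring intensity has a known upper bound, the first two results hold with $g=1$, however large that bound is.

The upper bounds rest on one pathwise inequality, Proposition~\ref{prop:key}. It uses weights built from a running maximum, an idea borrowed from the trajectorial proof of Doob's $L^p$-inequality~\cite{Acciaio2013}. We combine it with known devices, namely defensive forecasting~\cite{Vovk2005,Abernethy2011}, regret bounds from online learning~\cite{CesaBianchiLugosi1999,Zinkevich2003}, and estimation by antisymmetric tests~\cite{Baraud2017}. Pairwise comparisons of value functions appear in~\cite{XieJiang2021,vanderLaan2026}. For baseline covariates, an oracle inequality that selects outcome and censoring models jointly is given in~\cite{MunchGerds2024}. The lower bound hides information in a fine random partition, as in~\cite{RobinsRitov1997,Jia2024}. Exponents like those in~\eqref{eq:psi} are familiar from the tail of the Kaplan--Meier estimator, see~\cite{ChenLo1997}.

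Section~\ref{sec:pre} describes the model, and Section~\ref{sec:weighted} defines the weights. Section~\ref{sec:val} relates them to the reserve and contains the key inequality. The estimators, the main results, and their proofs are found in Section~\ref{sec:est}. Section~\ref{sec:ext} treats delayed entry and treatment regimes.

\section{Preliminaries}\label{sec:pre}

Let $Z=(Z_t)_{0\leq t\leq T}$ be a non-explosive jump process on a finite state space with a fixed initial state, and let $(\mathcal{F}_t)$ be the usual augmentation of its filtration. By a \emph{path functional} we mean a measurable function $X(t,z)$ that is c\`adl\`ag in $t$ and depends on the path $z$ only through its restriction to $[0,t]$. We write $X(t)$ for $X(t,Z)$.

The accumulated discounted payments form a path functional $B$ of finite variation with $B(0)=0$. We assume that $B$ is bounded and choose the monetary unit such that $|B|\leq1$. Bounded scaled payments $B(\dd t)=H(t)B^\circ(\dd t)$, as in~\cite{BathkeFurrer2024}, are an example. The expected accumulated cash flow and the discounted prospective reserve are
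\begin{align*}
A(t)=\E[B(t)], \qquad V(t)=\E[B(T)-B(t)\mid\mathcal{F}_t].
\end{align*}
We take the martingale $M=B+V$ to be c\`adl\`ag. Our targets are $A(T)=V(0)$ and the process $V$. Other values $A(t)$ are obtained by stopping the contract at $t$. A \emph{candidate} for the reserve is a bounded path functional $v$ with $v(T)=0$.

The path is observed on $[0,R]$, together with the censoring time $R\in(0,T]$. Complete observation corresponds to $R=T$, which is also the value assigned to an insured who is absorbed while under observation. Put
\begin{align*}
Y(t)=\one_{\{t<R\}},\qquad G(t)=\PP(R>t\mid Z),
\end{align*}
so that $Y(T)=G(T)=0$. Two assumptions are in force throughout. The first is coarsening at random~\cite{Gill1997}:
\begin{align}\label{eq:car}
G \text{ is adapted to } (\mathcal{F}_t).
\end{align}
The second limits the amount of censoring. There are a known $g\in(0,1]$ and a known non-decreasing path functional $K$ with values in $[1,\kappa]$ such that, almost surely,
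\begin{align}\label{eq:g}
\text{the negative variation of } KG \text{ over } (0,T) \text{ is at most } 1-g.
\end{align}

\begin{remark}\label{rmk:cases}
There are two main cases of~\eqref{eq:g}.
\begin{itemize}
\item[(a)] For $K\equiv1$, it says that $\PP(R=T\mid Z)\geq g$.
\item[(b)] Suppose that $G(t)=\exp\{-\int_0^t\lambda(s)\,\dd s\}$ for $t<T$, where the adapted intensity $\lambda$ is unknown but bounded by a known constant $\bar\lambda$. For $K(t)=e^{\bar\lambda t}$, the product $KG$ is non-decreasing on $[0,T)$, so~\eqref{eq:g} holds with $g=1$.
\end{itemize}
In general, $1/K$ is a guess for $G$. It need not be close to $G$, and only underestimation of the censoring hazard lowers $g$.
\end{remark}

\section{Weighted estimators}\label{sec:weighted}

For a right-continuous weight process $h$ of finite variation and a c\`adl\`ag process $X$, define
\begin{align}\label{eq:I}
I(h,X)=-\int_{[0,T]}X(t)\,(hY)(\dd t),
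\end{align}
where integrators are taken to vanish at $0-$. If $X$ has finite variation, Fubini's theorem gives $I(h,X)=\int_{(0,R]}h(t-)X(\dd t)$. In particular, $I(h,B)$ is a weighted sum of the observed payments.

If $G$ were known, one could use $h=1/G$. We instead adapt the weight to a given candidate $D$, which should be thought of as a suspected error in the reserve. For a level $x>0$, let
\begin{align*}
\sigma_x=\inf\{t\geq0:D(t)>x\},\qquad
\sigma_x'=\inf\{t>\sigma_x:D(t)<0\}\wedge T,
\end{align*}
with $\inf\emptyset=\infty$. For a continuous non-decreasing function $\phi$ with $\phi(0)=0$, set
\begin{align}\label{eq:h}
h_\phi[D](t)=K(t)\int_0^\infty\one_{\{\sigma_x\leq t<\sigma_x'\}}\,\phi(\dd x).
\end{align}
Each level contributes from the time it is first exceeded until $D$ next turns negative. Both times are entrance times into open sets, so $h_\phi[D]$ is adapted, and its values before $R$ are determined by the observed path.

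\subsubsection*{Notational matters}
For a process $X$ we write $X^*=\sup_t|X(t)|$, and for a path functional $\|X\|_\infty=\sup_{t,z}|X(t,z)|$. We put $\Phi(x)=\int_0^x\phi(s)\,\dd s$. A superscript $\ell$ indicates evaluation on the $\ell$'th insured. The estimators of $A(T)$ and $V$ are denoted by $\mathbb{A}$ and $\mathbb{V}$.

\section{Valuation}\label{sec:val}

We first show that the true reserve leaves no weighted drift in the observed data. We then show that an error in the reserve produces a drift of known sign.

\subsection{The true reserve}

\begin{lemma}\label{lem:mart}
Let $h$ be adapted and right-continuous, with total variation bounded by a constant. For every bounded adapted c\`adl\`ag process $X$,
\begin{align}\label{eq:cond}
\E[I(h,X)\mid Z]=-\int_{[0,T]}X(t)\,(hG)(\dd t).
\end{align}
Moreover, $\E[I(h,M)]=0$.
\end{lemma}
\begin{proof}
Given $Z$, the random signed measure $(hY)(\dd t)$ has bounded total variation, and its mean has distribution function $hG$. This proves~\eqref{eq:cond}. By~\eqref{eq:car}, the process $hG$ is adapted. The expected integral of a bounded process against an adapted process of integrable variation is unchanged by optional projection~\cite[VI.57]{DellacherieMeyer1982}, and $M$ is the optional projection of $M(T)$. Hence $\E[I(h,M)]=-\E[M(T)h(T)G(T)]=0$.
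\end{proof}

\subsection{Errors in the reserve}

\begin{proposition}\label{prop:key}
Let $D$ be a candidate, $S=\sup_tD(t)\geq0$, and $h=h_\phi[D]$. The total variations of $h$ and $hY$ are at most $2\kappa\phi(S)$, so that
\begin{align}\label{eq:size}
|I(h,X)|\leq2\kappa\,\phi(S)\,X^*
\end{align}
for every c\`adl\`ag $X$. Furthermore,
\begin{align}\label{eq:key}
\E[I(h,D)\mid Z]\leq-\big(gS\phi(S)-\Phi(S)\big)-\Phi\big(D(0)^+\big).
\end{align}
\end{proposition}
\begin{proof}
Only levels $x\in(0,S)$ contribute to~\eqref{eq:h}. Fix such a level and drop it from the notation. The function $K\one_{[\sigma,\sigma')}$, with or without the factor $Y$, rises from zero to at most $\kappa$ and then returns to zero. Integration over $x$ gives the first assertion.

Since $D$ is right-continuous and $D(T)=0$, we have $\sigma<\sigma'\leq T$ and
\begin{align*}
D(\sigma)\geq x\vee D(0),\qquad 0\leq D\leq S\ \text{ on }[\sigma,\sigma'),\qquad D(\sigma')\leq0.
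\end{align*}
For the first inequality, note that $\sigma=0$ if $D(0)>x$. Let $w=KG$, and let $\nu$ be the negative part of $w(\dd t)$ on $(0,T)$. As $w(0)\geq1$, we have $w(\sigma)\geq1-\nu(0,\sigma]$. Therefore
\begin{align*}
\int_{[0,T]}D\,\dd\big(w\one_{[\sigma,\sigma')}\big)
&=D(\sigma)w(\sigma)+\int_{(\sigma,\sigma')}D\,\dd w-D(\sigma')w(\sigma'-)\\
&\geq D(\sigma)-S\nu(0,\sigma]-S\nu(\sigma,\sigma')\\
&\geq x+\big(D(0)-x\big)^+-(1-g)S,
\end{align*}
where the last step uses~\eqref{eq:g}. Integrate over $x\in(0,S)$ with respect to $\phi(\dd x)$. By~\eqref{eq:cond}, the left-hand side becomes $-\E[I(h,D)\mid Z]$. The three terms on the right become $S\phi(S)-\Phi(S)$, $\Phi(D(0)^+)$, and $-(1-g)S\phi(S)$.
\end{proof}

\begin{remark}
For $\phi(x)=x^{p-1}$, the leading term in~\eqref{eq:key} is $-(g-1/p)S^p$, which has the right sign when $pg>1$. By~\eqref{eq:size}, the squared noise is of order $S^{2p-2}$, which this term dominates when $p\geq2$. The two requirements meet at $g=1/2$.
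\end{remark}

\section{Non-parametric estimation}\label{sec:est}

The data consist of $n$ independent copies of $((Z_t)_{0\leq t\leq R},R)$. The results of this section are proved in Subsection~\ref{sec:proofs}.

\subsection{Estimators}

Let $\cV$ be a non-empty class of candidates bounded by one. Consider linear functionals of the form $F(v)=\int v(t,z)\,\mu(\dd t)$, where $z$ is a path and $\mu$ is a finite signed measure on $[0,T]$, and let $\|F\|$ be the total variation of $\mu$. We say that $\cV$ has \emph{complexity at most $J$} if, for each $\eta>0$, there is a measurable rule that maps $F_1,\ldots,F_{\ell-1}$ to a candidate $D_\ell$ with $\|D_\ell\|_\infty\leq1$, in such a way that
\begin{align}\label{eq:regret}
\sup_{v\in\cV}\bigg|\sum_{\ell=1}^nF_\ell(v)\bigg|
\leq3\sum_{\ell=1}^nF_\ell(D_\ell)+\frac{J^2}{\eta}+\eta\sum_{\ell=1}^n\|F_\ell\|^2
\end{align}
for all sequences $F_1,\ldots,F_n$. This is a deterministic property of $\cV$. The next lemma is a version of standard regret bounds~\cite{CesaBianchiLugosi1999,Zinkevich2003}, and its proof gives the rules explicitly.

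\begin{lemma}\label{lem:complexity}
\emph{(a)} Let $\mathcal{N}(r)$ be the least number of $\|\cdot\|_\infty$-balls of radius $r$, centered at candidates, that cover $\cV$. Then $\cV$ has complexity at most
\begin{align*}
J=6\int_0^1\sqrt{\log(2\mathcal{N}(r))}\,\dd r.
\end{align*}
\emph{(b)} Let $\Psi$ be a path functional with values in the unit ball of a separable Hilbert space and with $\Psi(T)=0$. Then $\{\langle\beta,\Psi\rangle:\|\beta\|\leq1\}$ has complexity at most one.
\end{lemma}

Next, we choose $\phi$ so that the drift in~\eqref{eq:key} is proportional to the squared noise in~\eqref{eq:size}. For $y\in[0,1]$, let
\begin{align*}
\xi(y)=
\begin{cases}
y, & g>1/2,\\
y\log(e/y), & g=1/2,\\
(y^q-qy)/(1-q), & g<1/2,
\end{cases}
\qquad
c=
\begin{cases}
g-1/2, & g>1/2,\\
g/2, & g\leq1/2,
\end{cases}
\end{align*}
where $q=g/(1-g)$. In each case, $\xi$ is an increasing bijection of $[0,1]$ with $\xi(y)\geq y$. Let $\phi=\xi^{-1}$, extended by the value one. For $S=\xi(y)$, we have $\Phi(S)=y\xi(y)-\int_0^y\xi(s)\,\dd s$, and direct integration gives
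\begin{align}\label{eq:ode}
gS\phi(S)-\Phi(S)=\int_0^y\xi(s)\,\dd s-(1-g)y\xi(y)=c\,\phi(S)^2.
\end{align}

Fix $a\in(0,1]$ and $\eta=c/(8\kappa^2)$, and go through the insured one at a time. At step $\ell$, obtain $D_\ell$ from the rule in~\eqref{eq:regret} and set
\begin{align*}
h_\ell=h_\phi[D_\ell],\qquad F_\ell(v)=a\,v(0)+I^\ell(h_\ell,v).
\end{align*}
The estimator of the expected cash flow is
\begin{align}\label{eq:A}
\mathbb{A}=\frac{1}{na}\sum_{\ell=1}^nI^\ell(h_\ell,B)
=\frac1n\sum_{\ell=1}^n\int_{(0,R^\ell]}\frac{h_\ell(t-,Z^\ell)}{a}\,B^\ell(\dd t).
\end{align}
Its weights are non-negative and do not involve $B$.

To estimate the reserve process, let $v_1,\ldots,v_N$ be candidates bounded by one. Fix $p\geq2$, put $\phi_p(x)=x^{p-1}$, and define
\begin{align*}
h_{ij}=h_{\phi_p}[v_j-v_i]-h_{\phi_p}[v_i-v_j],\qquad
\mathbb{Q}_{ij}=\frac1n\sum_{\ell=1}^nI^\ell(h_{ij},2B+v_i+v_j).
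\end{align*}
Then $\mathbb{Q}_{ij}=-\mathbb{Q}_{ji}$, and positive values favor $v_j$ over $v_i$. We set $\mathbb{V}=v_{\hat\imath}$, where $\hat\imath$ minimizes $\max_j\mathbb{Q}_{ij}$.

\subsection{Expected cash flows}

\begin{theorem}\label{thm:cash}
Let $\cV$ have complexity at most $J$, and suppose that some $v\in\cV$ satisfies $\E[((V-v)^*)^2]\leq\delta^2$. For every $u>0$, with probability at least $1-2e^{-u}$,
\begin{align}\label{eq:dev}
|\mathbb{A}-A(T)|\leq4\xi(a)+\frac{121\kappa^2}{c\,a}\bigg(\frac{J^2+u}{n}+\delta^2\bigg).
\end{align}
If $x=(J^2+2)/n+\delta^2\leq1$ and $a=x/\psi_g(x)$, then
\begin{align*}
\E|\mathbb{A}-A(T)|\leq C_g\,\kappa^2\,\psi_g(x),
\end{align*}
where $C_g$ depends only on $g$.
\end{theorem}

\subsection{Prospective reserves}

For a candidate $v$, let
\begin{align*}
\mathcal{R}_p(v)=\E\Big[\sup_{0\leq t\leq T}|v(t)-V(t)|^p\Big].
\end{align*}
This risk refers to a new, uncensored insured.

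\begin{theorem}\label{thm:reserve}
Let $p\geq2$ and $pg>1$. There is a constant $C$, depending only on $p$, $g$, and $\kappa$, such that for every $u>0$, with probability at least $1-e^{-u}$,
\begin{align}\label{eq:oracle}
\mathcal{R}_p(\mathbb{V})\leq C\bigg(\min_{1\leq j\leq N}\mathcal{R}_p(v_j)+\frac{\log N+u}{n}\bigg).
\end{align}
\end{theorem}

\subsection{Optimality}

Let $T=2$, and consider four states with initial state $1$ and transitions $1\to2$, $2\to3$, and $2\to4$. The contract pays $1$ upon entry into state $3$ and $-1$ upon entry into state $4$. Let $\cV_0$ consist of the candidates
\begin{align*}
v(t)=\big(\alpha+\beta(t-1)^+\big)\one_{\{Z_t\in\{1,2\},\,t<2\}},\qquad|\alpha|,|\beta|\leq1/2.
\end{align*}
By Lemma~\ref{lem:complexity}(b), this class has complexity at most one. Let $\mathcal{P}_g$ be the set of laws of $(Z,R)$ that satisfy~\eqref{eq:car}, $\PP(R=T\mid Z)\geq g$, and $V\in\cV_0$.

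\begin{theorem}\label{thm:lower}
For each $g\in(0,1]$ there is a constant $c_g'>0$ such that the following holds for all $n\geq2$.
\begin{itemize}
\item[(a)] Every estimator $\mathbb{A}$ satisfies
$\sup_{\mathcal{P}_g}\E|\mathbb{A}-A(T)|\geq c_g'\,\psi_g(1/n)$.
\item[(b)] Let $2\leq p\leq1/g$. There are $v_+,v_-\in\cV_0$ such that every candidate-valued estimator $\mathbb{V}$ satisfies
$\sup\E[\mathcal{R}_p(\mathbb{V})]\geq c_g'(\log n)/n$,
where the supremum is over the laws in $\mathcal{P}_g$ with $V\in\{v_+,v_-\}$.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm:cash}, part~(a) shows that the minimax risk is of exact order $\psi_g(1/n)$ for every class of finite complexity containing $\cV_0$. Part~(b) shows that no estimator satisfies~\eqref{eq:oracle} when $pg\leq1$, even if $N=2$ and one candidate is correct.

\subsection{Discussion and remarks}

Suppose that $g>1/2$, which covers every censoring intensity with a known bound, and that $V$ belongs to a class with $\log\mathcal{N}(r)=O(r^{-\alpha})$. Theorem~\ref{thm:cash} gives the rate $n^{-1/2}$ if $\alpha<2$. If $\alpha>2$, applying it to a net of radius $n^{-1/\alpha}$ gives the rate $n^{-1/\alpha}$. For any $\alpha$, Theorem~\ref{thm:reserve} with a net of radius $n^{-1/(2+\alpha)}$ gives $\E[\mathcal{R}_2(\mathbb{V})]=O(n^{-2/(2+\alpha)})$, the usual rate of regression with complete data.

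A H\"older ball of order $s$ in $k$ variables has $\alpha=k/s$, see~\cite[Theorem~2.7.1]{VaartWellner1996}. For a scaled contract with reserve $H(t)f_{Z_t}(t,U_t)$, where $U$ is the duration in the current state, the rate $n^{-1/2}$ therefore holds for $s>1$. If at most $d$ jumps precede the absorbing one, the reserve may depend on all states visited and all jump times, provided $s>(d+1)/2$. Lemma~\ref{lem:complexity}(b) requires no bound on the number of jumps, and its rule needs only one gradient step per insured.

The weights in~\eqref{eq:A} serve every contract whose reserve is close to $\cV$. In this sense they separate estimation from contract design, a property emphasized in~\cite{BathkeFurrer2024}. They depend on the order of the sample, but averaging over orderings preserves the bound on the mean error by Jensen's inequality. The candidates in Theorem~\ref{thm:reserve} may be fitted on independent data, so the theorem also provides hold-out selection among Markov, semi-Markov, and machine-learned reserves.

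The results have limitations. Payments are bounded, $g$ and $K$ are taken as known, and the constants are not optimized. Inequality~\eqref{eq:dev} gives finite-sample confidence intervals, but we claim neither a limit distribution nor efficiency. Theorem~\ref{thm:lower} concerns the dependence on $n$, and its proof uses transition hazards with atoms, which the model permits.

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:complexity}]
(a) Assume $J<\infty$. Let $\mathcal{C}_i$ be the set of centers of a minimal cover of radius $2^{-i}$, with $\mathcal{C}_0=\{0\}$. For $i\geq1$, put $r_i=3\cdot2^{-i}$ and
\begin{align*}
\mathcal{U}_i=\{\pm(v-v'):v\in\mathcal{C}_i,\ v'\in\mathcal{C}_{i-1},\ \|v-v'\|_\infty\leq r_i\}.
\end{align*}
Every element of $\cV\cup(-\cV)$ is a uniformly convergent sum $\sum_iu_i$ with $u_i\in\mathcal{U}_i$. With $l_i^2=2\log(2\mathcal{N}(2^{-i}))$, we have $\log|\mathcal{U}_i|\leq l_i^2$ and $\Sigma:=\sum_ir_il_i\leq\sqrt2J$.

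Let $\eta_i=2\eta l_i/(r_i\Sigma)$, and let $\bar u_{\ell i}$ be the average of $u\in\mathcal{U}_i$ with weights proportional to $\exp\{\eta_i\sum_{k<\ell}F_k(u)\}$. By Hoeffding's lemma, the $\ell$'th increment of $\log\sum_u\exp\{\eta_i\sum_{k\leq\ell}F_k(u)\}$ is at most $\eta_iF_\ell(\bar u_{\ell i})+\eta_i^2r_i^2\|F_\ell\|^2/2$. Hence
\begin{align*}
\max_{u\in\mathcal{U}_i}\sum_\ell F_\ell(u)
\leq\sum_\ell F_\ell(\bar u_{\ell i})+r_il_i\bigg(\frac{\Sigma}{2\eta}+\frac{\eta}{\Sigma}\sum_\ell\|F_\ell\|^2\bigg).
\end{align*}
Summing over $i$ gives~\eqref{eq:regret} with $D_\ell=\frac13\sum_i\bar u_{\ell i}$, which is a candidate bounded by one.

(b) Write $F_\ell(\langle\beta,\Psi\rangle)=\langle\beta,f_\ell\rangle$, where $\|f_\ell\|\leq\|F_\ell\|$. Let $\beta_1=0$, and let $\beta_{\ell+1}$ be the projection of $\beta_\ell+2\eta f_\ell$ onto the unit ball. For $\|\beta\|\leq1$,
\begin{align*}
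4\eta\langle\beta-\beta_\ell,f_\ell\rangle\leq\|\beta_\ell-\beta\|^2-\|\beta_{\ell+1}-\beta\|^2+4\eta^2\|f_\ell\|^2.
\end{align*}
Summing over $\ell$ gives~\eqref{eq:regret} with $D_\ell=\frac13\langle\beta_\ell,\Psi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cash}]
Let $\E_\ell$ denote conditional expectation given the first $\ell-1$ insured. Under it, $D_\ell$ is a fixed candidate, so Section~\ref{sec:val} applies. Put
\begin{align*}
y_\ell=\phi\Big(\sup_tD_\ell(t,Z^\ell)\Big)\in[0,1],\qquad\Phi_\ell=\Phi\big(D_\ell(0)^+\big),
\end{align*}
and note that $\Phi_\ell$ is determined by the first $\ell-1$ insured. Fix $\omega\in\{-1,1\}$ and define
\begin{align*}
\Gamma_\ell=\omega I^\ell(h_\ell,B+v)+3I^\ell(h_\ell,D_\ell)+cy_\ell^2.
\end{align*}

We first bound the error pathwise. Proposition~\ref{prop:key} gives $\|F_\ell\|\leq a+2\kappa y_\ell$, so $\eta\|F_\ell\|^2\leq a^2/8+cy_\ell^2$. Since $\phi\geq a$ above $\xi(a)$, we also have $aD_\ell(0)\leq a\xi(a)+\Phi_\ell$. By the definition of $F_\ell$ and by~\eqref{eq:regret},
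\begin{align}\label{eq:pathwise}
\begin{split}
\omega na\big(\mathbb{A}-v(0)\big)
&=\omega\sum_\ell I^\ell(h_\ell,B+v)-\omega\sum_\ell F_\ell(v)\\
&\leq\sum_\ell(\Gamma_\ell+3\Phi_\ell)+3na\xi(a)+\frac{na^2}{8}+\frac{8\kappa^2J^2}{c}.
\end{split}
\end{align}

Next, we bound the remaining sum. Since $B+v=M+(v-V)$, Lemma~\ref{lem:mart}, \eqref{eq:size}, and the Cauchy--Schwarz inequality give
\begin{align*}
\big|\E_\ell[I^\ell(h_\ell,B+v)]\big|\leq2\kappa\delta\sqrt{\E_\ell[y_\ell^2]}\leq c\,\E_\ell[y_\ell^2]+\frac{\kappa^2\delta^2}{c}.
\end{align*}
By~\eqref{eq:key} and~\eqref{eq:ode}, $\E_\ell[I^\ell(h_\ell,D_\ell)]\leq-c\,\E_\ell[y_\ell^2]-\Phi_\ell$. Consequently,
\begin{align*}
\E_\ell[\Gamma_\ell]\leq\frac{\kappa^2\delta^2}{c}-3\Phi_\ell-c\,\E_\ell[y_\ell^2].
\end{align*}
Moreover, $|\Gamma_\ell|\leq(4\kappa+6\kappa+c)y_\ell\leq11\kappa y_\ell$ by~\eqref{eq:size}. For $\vartheta=c/(121\kappa^2)$, this gives $|\vartheta\Gamma_\ell|\leq1$ and $\vartheta\Gamma_\ell^2\leq cy_\ell^2$. As $e^s\leq1+s+s^2$ for $|s|\leq1$, we obtain
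\begin{align*}
\E_\ell\big[\exp\{\vartheta(\Gamma_\ell+3\Phi_\ell-\kappa^2\delta^2/c)\}\big]\leq1.
\end{align*}
Iterating and using Markov's inequality, we find that with probability at least $1-e^{-u}$,
\begin{align*}
\sum_\ell(\Gamma_\ell+3\Phi_\ell)\leq\frac{\kappa^2}{c}\big(n\delta^2+121u\big).
\end{align*}
Insert this in~\eqref{eq:pathwise} for both values of $\omega$. Since $a\leq\xi(a)$ and $|v(0)-A(T)|\leq\delta\leq a/2+\delta^2/(2a)$, inequality~\eqref{eq:dev} follows.

Integration over $u$ gives $\E|\mathbb{A}-A(T)|\leq4\xi(a)+121\kappa^2x/(ca)$. For the stated choice of $a$ we have $x/a=\psi_g(x)$, so only $\xi(a)$ remains to be bounded. If $g>1/2$, it equals $\psi_g(x)$. If $g=1/2$, then $a\geq x$, and so $\xi(a)\leq a\log(e/x)=\psi_g(x)$. If $g<1/2$, then $a=x^{1-g}$ and $\xi(a)\leq x^g/(1-q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reserve}]
Let $b=g-1/p>0$, and let $j$ minimize $\mathcal{R}_p(v_j)$. Fix $i$ and write
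\begin{align*}
D=v_j-v_i,\qquad d_i=\E[(D^*)^p],\qquad\Delta=(v_j-V)^*,\qquad Q=I(h_{ij},2B+v_i+v_j).
\end{align*}
Since $2B+v_i+v_j=2M+2(v_j-V)-D$, we have
\begin{align*}
Q=2I(h_{ij},M)+2I(h_{ij},v_j-V)-I(h_{\phi_p}[D],D)-I(h_{\phi_p}[-D],-D).
\end{align*}
The first term has mean zero by Lemma~\ref{lem:mart}. The second is at most $8\kappa(D^*)^{p-1}\Delta$ in absolute value by~\eqref{eq:size}. By~\eqref{eq:key}, applied to $D$ and to $-D$, the last two together have mean at least $bd_i$. Distinguishing whether or not $16\kappa\Delta\leq bD^*$, we get
\begin{align*}
8\kappa(D^*)^{p-1}\Delta\leq\frac b2(D^*)^p+C_1\Delta^p,\qquad C_1=8\kappa(16\kappa/b)^{p-1}.
\end{align*}
Thus $\E[Q]\geq bd_i/2-C_1\mathcal{R}_p(v_j)$.

We also have $|Q|\leq16\kappa(D^*)^{p-1}$ and $D^*\leq2$. Let $\vartheta=b/(2^{p+8}\kappa^2)$. Since $p\geq2$, it follows that $|\vartheta Q|\leq1$ and $\vartheta\E[Q^2]\leq bd_i/4$. Therefore
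\begin{align*}
\E[e^{-\vartheta Q}]\leq\exp\big\{-\vartheta\big(bd_i/4-C_1\mathcal{R}_p(v_j)\big)\big\}.
\end{align*}
By Markov's inequality and a union bound, with probability at least $1-e^{-u}$,
\begin{align*}
\mathbb{Q}_{ij}\geq\frac{bd_i}{4}-r\quad\text{for all }i,\qquad
\text{where }r=C_1\mathcal{R}_p(v_j)+\frac{\log N+u}{\vartheta n}.
\end{align*}
On this event, antisymmetry gives $\max_k\mathbb{Q}_{jk}\leq r$. By the definition of $\hat\imath$,
\begin{align*}
\frac{bd_{\hat\imath}}{4}-r\leq\mathbb{Q}_{\hat\imath j}\leq\max_k\mathbb{Q}_{\hat\imath k}\leq\max_k\mathbb{Q}_{jk}\leq r.
\end{align*}
Hence $\mathcal{R}_p(\mathbb{V})\leq2^{p-1}(8r/b+\mathcal{R}_p(v_j))$, which is~\eqref{eq:oracle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may truncate all estimators to $[-1,1]$, so that the losses are bounded. For two laws, let $\mathsf{H}^2=\int(\sqrt{\dd P_+}-\sqrt{\dd P_-})^2$. The total variation distance between their $n$-fold products is at most $\sqrt{n\mathsf{H}^2}$. If $n\mathsf{H}^2\leq1/4$, the products thus share mass at least $1/2$, and non-negative losses $L_\pm$ satisfy
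\begin{align}\label{eq:lecam}
\frac12\int L_+\,\dd P_+^n+\frac12\int L_-\,\dd P_-^n\geq\frac14\inf(L_++L_-).
\end{align}
In all laws below, the jump $1\to2$ occurs at a time $\tau$ that is uniform on $(0,1)$.

For $g>1/2$, let there be no censoring, and let absorption occur at time $3/2$ with an independent payment of mean $\pm\varepsilon$. Then $V\in\cV_0$ and $\mathsf{H}^2\leq2\varepsilon^2$, so $\varepsilon=1/(4\sqrt n)$ proves~(a). Assume from now on that $g\leq1/2$.

\emph{Step 1: a family of laws.} Fix $\varepsilon\in(0,1/3]$, $\gamma\in(0,1)$, and a sign $\omega$. Put $x(t)=\varepsilon+(t-1)^+/2$, and refer to a time $t\geq1$ by its level $x(t)$. Let $\chi$ be a measurable function of $\tau$ with values in $(\varepsilon,1/2]$. Let $\zeta$ be independent of $\tau$ with $\PP(\zeta>x)=(1+\varepsilon)/(1+x)$ for $x\geq\varepsilon$.

The insured is absorbed at level $\zeta\wedge\chi$. If $\zeta<\chi$, the payment is $-\omega$. Otherwise it is $\omega$ with probability $(1+\chi)/2$ and $-\omega$ with the remaining probability. For an insured in state $2$ at level $x<\chi$, the expected payment is
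\begin{align*}
\frac{1+x}{1+\chi}\,\omega\chi-\Big(1-\frac{1+x}{1+\chi}\Big)\omega=\omega x.
\end{align*}
This does not involve $\chi$. Hence $A(T)=\omega\varepsilon$, and $V$ equals
\begin{align*}
v_\omega(t)=\omega x(t)\one_{\{Z_t\in\{1,2\},\,t<2\}},
\end{align*}
which belongs to $\cV_0$.

Let $\chi'=\chi-\gamma(\chi-\varepsilon)$, and toss an independent coin that shows heads with probability $1-g$. If it shows heads, $\chi<1/2$, and $\zeta>\chi'$, the insured is censored at level $\chi'$. Otherwise $R=T$. Before $T$, the process $G$ can then only drop from $1$ to $g$ at level $\chi'$, and it does so on an event that is known at that level. The law therefore belongs to $\mathcal{P}_g$.

\emph{Step 2: reduction to two laws.} Divide $(0,1)$ into $m$ equal cells, and draw the function $\chi$ at random, constant on each cell and independently across cells. Each value has hazard
\begin{align*}
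\mu(x)=\frac{1}{gx(1+x)}+\mu_1(x),\qquad\varepsilon<x<1/2,
\end{align*}
with the remaining mass at $1/2$. The function $\mu_1\geq0$ is chosen below. Except with probability at most $(n+1)^2/m$, the $n$ insured and one new insured fall in distinct cells. In that case, their values of $\chi$ are independent draws that do not depend on their values of $\tau$.

Define the \emph{record} of an insured to consist of $\tau$, the level $\zeta\wedge\chi$, and a mark. The mark is `censored' if the coin shows heads and $\chi<\zeta\wedge(1/2)$, and it is the payment otherwise. Unless $\chi'<\zeta\leq\chi$, which has probability at most $\gamma$, the observation is a function of the record, and this function does not involve $\omega$.

Let $P_\omega$ be the law of the record when $\chi$ is independent of $\tau$. It depends on neither $m$ nor $\gamma$. A maximal risk is at least the average risk over $\omega$ and the random function $\chi$. Letting $m\to\infty$ and $\gamma\to0$, we see that it suffices to bound from below the average risk of all estimators based on $n$ records from $P_\omega$.

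\emph{Step 3: distance between the laws.} Let $\pi(x)=\PP(\zeta\wedge\chi>x)$. Under $P_\omega$, at a level $x<1/2$, the marks `censored', $\omega$, and $-\omega$ have densities $\pi(x)$ times
\begin{align*}
(1-g)\mu(x),\qquad f(x):=g\mu(x)\frac{1+x}{2},\qquad
g\mu(x)\frac{1-x}{2}+\frac{1}{1+x},
\end{align*}
respectively. The last expression equals $f(x)-gx\mu_1(x)$. Since $f(x)\geq1/(2x)$ and $(\sqrt f-\sqrt{f-s})^2\leq s^2/f$, we obtain
\begin{align}\label{eq:hell}
\mathsf{H}^2\leq4g^2\int_\varepsilon^{1/2}\PP(\chi\geq x)\,x^3\mu_1(x)^2\,\dd x+2\,\PP(\chi=1/2).
\end{align}
Here, for $\varepsilon\leq x\leq1/2$,
\begin{align}\label{eq:surv}
\PP(\chi\geq x)=\bigg(\frac{\varepsilon(1+x)}{x(1+\varepsilon)}\bigg)^{1/g}\exp\bigg\{-\int_\varepsilon^x\mu_1(s)\,\dd s\bigg\}.
\end{align}

\emph{Step 4: proof of (a).} First take $\mu_1=0$ and $\varepsilon=(8n)^{-g}/3$. Then $\mathsf{H}^2\leq2(3\varepsilon)^{1/g}=1/(4n)$, and~\eqref{eq:lecam} bounds the average risk from below by $\varepsilon/2$. This settles $g<1/2$.

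For $g=1/2$, take instead
\begin{align*}
\mu_1(x)=\frac{2}{x\log(1/x)},\qquad\varepsilon=\frac{1}{20}\sqrt{\frac{\log n}{n}}.
\end{align*}
Put $l=\log(1/\varepsilon)$, so that $l\geq1$ and $l\geq(\log n)/4$. By~\eqref{eq:surv}, $\PP(\chi\geq x)\leq9\varepsilon^2\log^2(1/x)/(4x^2l^2)$. Thus~\eqref{eq:hell} gives
\begin{align*}
\mathsf{H}^2\leq\frac{9\varepsilon^2}{l^2}\int_\varepsilon^{1/2}\frac{\dd x}{x}+\frac{18\varepsilon^2\log^22}{l^2}\leq\frac{18\varepsilon^2}{l}\leq\frac{1}{4n},
\end{align*}
and the average risk is again at least $\varepsilon/2$.

\emph{Step 5: proof of (b).} Return to $\mu_1=0$ and $\varepsilon=(8n)^{-g}/3$. The path of the new insured before absorption is determined by $(\tau,\zeta\wedge\chi)$. This pair is independent of the records, and its law does not involve $\omega$. Let $L_\omega$ be the supremum of $|\mathbb{V}(t)-v_\omega(t)|^p$ over the times before absorption. Since candidates do not anticipate, $L_\omega$ is a function of the records and of this pair. By the triangle inequality and convexity, $L_++L_-\geq2(\zeta\wedge\chi)^p$. Applying~\eqref{eq:lecam} given the pair, we find that the average risk is at least $\E[(\zeta\wedge\chi)^p]/2$.

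By~\eqref{eq:surv}, $\pi(x)\geq\frac23(\varepsilon/x)^{1/g}$ for $\varepsilon<x<1/2$. As $p\leq1/g$,
\begin{align*}
\E[(\zeta\wedge\chi)^p]\geq\frac{2p}{3}\,\varepsilon^{1/g}\int_\varepsilon^{1/2}x^{p-1-1/g}\,\dd x
\geq\varepsilon^{1/g}\log\frac{1}{2\varepsilon}
\geq\frac{g\log n}{8\cdot3^{1/g}\,n}.
\end{align*}
This proves~(b).
\end{proof}

\section{Extension}\label{sec:ext}

The upper bounds use little about the sampling scheme and nothing about the state space. We record two consequences.

The first concerns delayed entry. Suppose that an insured is followed from time $L$ to time $R$, with the earlier history available at entry. Put $Y=\one_{[L,R)}$ and $G(t)=\E[Y(t)\mid Z]$, and assume~\eqref{eq:car}, \eqref{eq:g}, and $K(0)G(0)\geq1$. The proofs in Section~\ref{sec:val} never use that $G$ is monotone, and $K\one_{[\sigma,\sigma')}Y$ still has total variation at most $2\kappa$. Theorems~\ref{thm:cash} and~\ref{thm:reserve} therefore remain valid, with the integrals in~\eqref{eq:A} taken over $(L^\ell,R^\ell]$ and with $n$ counting also those who never enter. No insured needs to be followed for the whole contract period. For example, a window of unit length with an independent start that is uniform on $(-1,T)$, intersected with $[0,T)$, gives $g=1$ for $K\equiv T+1$.

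The second concerns treatment regimes. Let covariates in an arbitrary standard Borel space be revealed at times $1,\ldots,T$, each but the last followed by an action. Let $Z$ be the trajectory under a deterministic regime, and let $R$ be the first time the recorded action deviates from the regime, with $R=T$ if it never does. Under sequential randomization, the data up to $R$ are distributed as a sample censored according to~\eqref{eq:car}, with $G$ equal to the product of the conditional probabilities of adherence. The reserve is the value function of the regime. Suppose that accumulated rewards are bounded by one, that the product of all adherence probabilities is at least $g$, and that the value function is one of $N$ candidates bounded by one. Theorem~\ref{thm:cash} and Lemma~\ref{lem:complexity}(a) then estimate the value of the regime with error of order $\psi_g(\log(2N)/n)$. This bound does not depend on the number of periods. It requires no model for the recorded actions and no closure of the candidates under the Bellman operator.

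\begin{thebibliography}{99}

\bibitem{AalenJohansen1978} O.~O. Aalen and S. Johansen, \emph{An empirical transition matrix for non-homogeneous Markov chains based on censored observations}, Scand. J. Statist. \textbf{5} (1978).

\bibitem{Abernethy2011} J. Abernethy, P.~L. Bartlett, and E. Hazan, \emph{Blackwell approachability and no-regret learning are equivalent}, COLT, 2011.

\bibitem{Acciaio2013} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer, and J. Temme, \emph{A trajectorial interpretation of Doob's martingale inequalities}, Ann. Appl. Probab. \textbf{23} (2013).

\bibitem{Baraud2017} Y. Baraud, L. Birg\'e, and M. Sart, \emph{A new method for estimation and model selection: $\rho$-estimation}, Invent. Math. \textbf{207} (2017).

\bibitem{BathkeFurrer2024} T. Bathke and C. Furrer, \emph{Non-parametric estimators of scaled cash flows}, arXiv:2408.13176.

\bibitem{CesaBianchiLugosi1999} N. Cesa-Bianchi and G. Lugosi, \emph{On prediction of individual sequences}, Ann. Statist. \textbf{27} (1999).

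\bibitem{ChenLo1997} K. Chen and S.-H. Lo, \emph{On the rate of uniform convergence of the product-limit estimator: strong and weak laws}, Ann. Statist. \textbf{25} (1997).

\bibitem{Christiansen2021} M.~C. Christiansen, \emph{On the calculation of prospective and retrospective reserves in non-Markov models}, Eur. Actuar. J. \textbf{11} (2021).

\bibitem{DattaSatten2001} S. Datta and G.~A. Satten, \emph{Validity of the Aalen--Johansen estimators of stage occupation probabilities and Nelson--Aalen estimators of integrated transition hazards for non-Markov models}, Statist. Probab. Lett. \textbf{55} (2001).

\bibitem{DattaSatten2002} S. Datta and G.~A. Satten, \emph{Estimation of integrated transition hazards and stage occupation probabilities for non-Markov systems under dependent censoring}, Biometrics \textbf{58} (2002).

\bibitem{DellacherieMeyer1982} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and potential B}, North-Holland, 1982.

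\bibitem{Gill1997} R.~D. Gill, M.~J. van der Laan, and J.~M. Robins, \emph{Coarsening at random: characterizations, conjectures, counter-examples}, Proceedings of the First Seattle Symposium in Biostatistics, Springer, 1997.

\bibitem{HirshbergWager2021} D.~A. Hirshberg and S. Wager, \emph{Augmented minimax linear estimation}, Ann. Statist. \textbf{49} (2021).

\bibitem{Hoem1969} J.~M. Hoem, \emph{Markov chain models in life insurance}, Bl\"atter der DGVFM \textbf{9} (1969).

\bibitem{Jia2024} Z. Jia, A. Rakhlin, A. Sekhari, and C.-Y. Wei, \emph{Offline reinforcement learning: role of state aggregation and trajectory data}, arXiv:2403.17091.

\bibitem{KallusSantacatterina2018} N. Kallus and M. Santacatterina, \emph{Optimal balancing of time-dependent confounders for marginal structural models}, arXiv:1806.01083.

\bibitem{Maltzahn2026} N.~N. Maltzahn, G.~D. Luk\'ats, and K. R{\o}ysland, \emph{Robust estimation of occupation probabilities for coarsened multistate processes}, arXiv:2606.27952.

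\bibitem{Mao2026} L. Mao, \emph{Aalen--Johansen as an augmented IPCW estimator}, arXiv:2611.32026.

\bibitem{MunchGerds2024} A. Munch and T.~A. Gerds, \emph{The joint survival super learner: a super learner for right-censored data}, arXiv:2405.17259.

\bibitem{RobinsRitov1997} J.~M. Robins and Y. Ritov, \emph{Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models}, Stat. Med. \textbf{16} (1997).

\bibitem{RobinsRotnitzky1992} J.~M. Robins and A. Rotnitzky, \emph{Recovery of information and adjustment for dependent censoring using surrogate markers}, AIDS Epidemiology: Methodological Issues, Birkh\"auser, 1992.

\bibitem{Rytgaard2022} H.~C. Rytgaard, T.~A. Gerds, and M.~J. van der Laan, \emph{Continuous-time targeted minimum loss-based estimation of intervention-specific mean outcomes}, Ann. Statist. \textbf{50} (2022).

\bibitem{vanderLaan2026} L. van der Laan, V. Syrgkanis, and N. Kallus, \emph{Model selection for off-policy evaluation via Bellman tournaments}, arXiv:2610.35748.

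\bibitem{VaartWellner1996} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak convergence and empirical processes}, Springer, 1996.

\bibitem{VivianoBradic2021} D. Viviano and J. Bradic, \emph{Dynamic covariate balancing: estimating treatment effects over time with potential local projections}, arXiv:2103.01280.

\bibitem{Vovk2005} V. Vovk, A. Takemura, and G. Shafer, \emph{Defensive forecasting}, AISTATS, 2005.

\bibitem{XieJiang2021} T. Xie and N. Jiang, \emph{Batch value-function approximation with only realizability}, ICML, 2021.

\bibitem{Zinkevich2003} M. Zinkevich, \emph{Online convex programming and generalized infinitesimal gradient ascent}, ICML, 2003.

\end{thebibliography}

\end{document}
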